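\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\aug}{\mathfrak{a}}

\title{THE INDEX OF A LIFTING CLASS AND THE MINIMUM NUMBER OF FIXED POINTS OF $n$-VALUED MAPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

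\maketitle

\begin{abstract}
Brown, Deconinck, Dekimpe and Staecker described the fixed point classes of an $n$-valued map $f$ of a finite polyhedron by means of self-maps of the universal covering space, called lift-factors. They showed that if $f$ is irreducible and satisfies a Jiang condition, then its Nielsen number is either zero or its Reidemeister number. We calculate the index of each class under much weaker hypotheses. If the homomorphism induced by $f$ has virtually polycyclic image and a lift-factor has finite rank on rational homology, then the index of its class is, up to sign, its Lefschetz number divided by the order of its centralizer. This gives a necessary and sufficient condition for the Nielsen and Reidemeister numbers of such maps to agree. It also extends the Jiang theorem from cyclic homotopies to nilpotent actions on homology. We then settle the Wecken problem for $n$-valued maps of surfaces. For $n\ge2$, every compact surface of nonpositive Euler characteristic, including the torus, has $n$-valued maps with Nielsen number zero whose minimum number of fixed points is any prescribed even number.
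\end{abstract}

\vspace{3mm}

\noindent{\bf Keywords and Phrases:} $n$-valued map, lift-factor, fixed point index, Nielsen number, Reidemeister number, Jiang subgroup, polycyclic group, nilpotent space, Wecken property

\vspace{3mm}

\noindent{\bf Subject Classification:} 55M20, 54C60, 57M10, 55R80, 20F19

\section{Introduction}

We work with a connected finite polyhedron $X$ and its universal covering space $p\colon\tilde X\to X$, and we identify $\pi_1(X)$ with the group of covering transformations. An \emph{$n$-valued map} is a map $f\colon X\to D_n(X)$ to the space of $n$-point subsets of $X$, and $x$ is a \emph{fixed point} if $x\in f(x)$. The Nielsen number $N(f)$ of Schirmer \cite{s1} counts the fixed point classes of nonzero index. It bounds from below the minimum number $MF(f)$ of fixed points of the $n$-valued maps homotopic to $f$. All homology has rational coefficients.

For a single-valued map, a standard way to find $N(f)$ is to show that the fixed point classes are either all essential or all inessential. Then $N(f)$ is either the Reidemeister number $R(f)$ or zero. Jiang did this by means of cyclic homotopies and, when $\pi_1(X)$ is finite, by means of the Lefschetz numbers of the liftings \cite{j1}. The same alternative holds on nilmanifolds \cite{anosov} and on many homogeneous spaces \cite{wong}.

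Brown, Deconinck, Dekimpe and Staecker \cite{bdds} carried the first of these methods over to $n$-valued maps. They lift $f$ to a map $\bar f=(\bar f_1,\dots,\bar f_n)$ from $\tilde X$ to the orbit configuration space, which consists of the $n$-tuples in $\tilde X$ with distinct projections. The equation $\bar f\gamma=\psi_f(\gamma)\bar f$ defines a homomorphism
\[ \psi_f\colon\pi_1(X)\to\pi_1(X)^n\rtimes\Sigma_n . \]
The maps $h=\alpha\bar f_i\colon\tilde X\to\tilde X$, for $\alpha\in\pi_1(X)$, are the \emph{lift-factors}. Their conjugacy classes under $\pi_1(X)$ label the fixed point classes $p\Fix(h)$, and $R(f)$ is the number of conjugacy classes. The \emph{$\sigma$-class} of $h$ consists of the lift-factors $\alpha h\beta$ with $\alpha,\beta\in\pi_1(X)$, and $f$ is \emph{irreducible} if there is just one $\sigma$-class. Say that $f$ satisfies the \emph{Jiang condition} if, for each $\gamma\in\pi_1(X)$, some homotopy from $f$ to itself lifts to a homotopy from $\bar f$ to $\bar f\gamma$. Proposition 7.5 of \cite{bdds} states that the index is then constant on each $\sigma$-class, so that $N(f)=0$ or $N(f)=R(f)$ if $f$ is irreducible.

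Staecker \cite{st} applied that result to the irreducible parts of a map. Formulas for $N(f)$ were later obtained by Deconinck and Dekimpe for affine maps of nilmanifolds \cite{dd}, and by Dekimpe and De Weerdt for maps of infra-solvmanifolds \cite{dw2}. The latter authors also gave averaging formulas over finite covering spaces \cite{dw1}.

Our aim is to calculate the indices themselves, without cyclic homotopies and without assuming that $X$ is a manifold or is aspherical. Let $C(h)$ be the group of covering transformations that commute with a lift-factor $h$. If $h_*\colon H_*(\tilde X)\to H_*(\tilde X)$ has finite rank, then $h$ has a Lefschetz number $L(h)$, even though $\tilde X$ need not be compact. Our main result, Theorem \ref{main}, is that if in addition the image of $\psi_f$ is virtually polycyclic, then
\[ \ind(f,p\Fix(h))=\pm\frac{L(h)}{|C(h)|}, \]
where the right side means zero if $C(h)$ is infinite. For such maps, $N(f)=R(f)$ if and only if every lift-factor has finite centralizer and nonzero Lefschetz number. The hypotheses follow from the Jiang condition. They also hold for all maps of infra-solvmanifolds, of nilpotent polyhedra and of closed manifolds of nonnegative Ricci curvature. For $n=1$ and finite $\pi_1(X)$ the formula is Jiang's \cite{j1}. We do not know of it in the present generality even for $n=1$.

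In Section \ref{indexsection} we express the index of a class as an alternating sum of traces. Section \ref{tracesection} evaluates such traces over polycyclic groups, and Section \ref{nielsensection} contains the proof of the formula.

In Section \ref{jiangsection} we return to the Jiang theorem. The Jiang condition forces the image of $\psi_f$ to be abelian and $h_*(\gamma-1)$ to vanish for all $\gamma$. We prove that $N(f)=0$ or $N(f)=R(f)$ for an irreducible map as soon as the image is nilpotent and all sufficiently long products $h_*(\gamma_1-1)\cdots(\gamma_k-1)$ vanish. This covers every irreducible $n$-valued map of a nilpotent polyhedron.

Section \ref{surfacesection} asks when the number so calculated is $MF(f)$. The equality $MF(f)=N(f)$, known as the \emph{Wecken property}, was proved by Schirmer \cite{s2} for manifolds of dimension at least three, and by Better \cite{better} for polyhedra without local cut points that are not surfaces. These are spaces for which the orbit configuration space is the universal covering space of $D_n(X)$, by \cite[Theorem 6.8]{bdds} and the classification of An \cite{an}. The disc, the sphere and the projective plane also have the Wecken property \cite{gg1,bces}. For the torus, to our knowledge, only partial results were available \cite{gg2}. We show that for every $n\ge2$ the property fails on every surface with $\chi(X)\le0$, by constructing maps $f_m$ that all induce the same homomorphism $\psi$ and have
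\[ N(f_m)=0,\qquad MF(f_m)=2m. \]
For single-valued maps, failure on surfaces was discovered by Jiang \cite{j2}, and it occurs exactly when $\chi(X)<0$ (see \cite{bk}). Thus the torus, the Klein bottle, the annulus and the M\"obius band have the Wecken property for $n=1$ and for no larger $n$.

\section{The Index of a Lift-Factor}\label{indexsection}

We will use the following facts from \cite[Sections 2 and 3]{bdds}. Each lift-factor has a unique expression $\alpha\bar f_i$, and composing it on either side with a covering transformation gives a lift-factor. Two lift-factors that agree at a point are equal. The sets $p\Fix(h)$ are Schirmer's fixed point classes. They coincide for conjugate lift-factors and are disjoint otherwise. Finally, $\psi_f$ does not change along a lifted homotopy.

A \emph{virtual endomorphism} of a group $G$ is a homomorphism $\phi\colon S\to G$ defined on a subgroup $S$ of finite index. We set
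\[ C(\phi)=\{s\in S\mid\phi(s)=s\} \]
and observe that, for $s,s'\in S$,
\begin{equation}\label{coset}
\phi(s)^{-1}s=\phi(s')^{-1}s'\iff C(\phi)s=C(\phi)s'.
\end{equation}
A map $u$ of $G$-spaces, or a $\Q$-linear map of $\Q G$-modules, is a \emph{$\phi$-map} if $u(sx)=\phi(s)u(x)$ for all $s\in S$.

A lift-factor $h$ is an example. The elements $\gamma$ such that $h\gamma\in\pi_1(X)h$ form a subgroup $S_h$ of index at most $n$, and $h\gamma=\phi_h(\gamma)h$ defines a virtual endomorphism $\phi_h\colon S_h\to\pi_1(X)$ with $C(\phi_h)=C(h)$.

Let $Y$ be a connected regular covering space of a finite polyhedron, with group $G$, and let $h\colon Y\to Y$ be a $\phi$-map. Write $C=C(\phi)$. Then $h$ induces a self-map of $Y/C$.

\begin{lemma}\label{compact}
The set $\Fix(h)/C$ is compact, and it is open in the fixed point set of the induced map. Its fixed point index, denoted by $\ind_\phi(h)$, is invariant under homotopies through $\phi$-maps.
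\end{lemma}

\begin{proof}
Let $h_t$ be such a homotopy and choose a compact set $D$ with $SD=Y$. If $h_t(sy)=sy$ with $y\in D$, then $\phi(s)^{-1}sD$ meets the compact set $\bigcup_t h_t(D)$. This leaves finitely many possibilities for $\phi(s)^{-1}s$ and so, by \eqref{coset}, for $Cs$. Hence $\{(y,t)\mid h_t(y)=y\}/C$ is compact. It is open in the fixed point set of the induced homotopy, since the element $c\in C$ in an equation $h_t(y)=cy$ is a locally constant function of $(y,t)$. The homotopy property of the index now applies.
\end{proof}

\begin{lemma}\label{classindex}
If $h$ is a lift-factor of $f$, then $\ind(f,p\Fix(h))=\ind_{\phi_h}(h)$.
\end{lemma}

\begin{proof}
If $h$ fixes both $y$ and $\gamma y$, then $h$ and $\gamma^{-1}h\gamma$ agree at $y$, so $\gamma\in C(h)$. The covering $\tilde X/C(h)\to X$ is therefore injective on the compact set $\Fix(h)/C(h)$, and hence on a neighborhood of it. Near this set it carries the map induced by $h$ to a single-valued branch of $f$. The other values of $f$ give no fixed points near $p\Fix(h)$, so Schirmer's index of the class is the index of this branch.
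\end{proof}

Let $P$ be a free $\Q G$-module with basis $e_1,\dots,e_k$. Then $B=\{ge_j\}$ is a basis over $\Q$, and we write $\langle x,b\rangle$ for the coefficient of $b\in B$ in $x$. For a $\phi$-map $u\colon P\to P$, the number $\langle ub,b\rangle$ depends only on the $C$-orbit of $b$. We define
\[ \tr_\phi(u)=\sum_{b\in C\backslash B}\langle ub,b\rangle . \]

\begin{lemma}\label{cyclic}
This sum has finitely many nonzero terms. If $P'$ is another such module, $a\colon P\to P'$ is $\Q G$-linear and $v\colon P'\to P$ is a $\phi$-map, then $\tr_\phi(va)=\tr_\phi(av)$. In particular, $\tr_\phi$ is independent of the basis $e_1,\dots,e_k$.
\end{lemma}

\begin{proof}
The set $B$ consists of finitely many $S$-orbits. For a fixed $b$, the number $\langle u(sb),sb\rangle=\langle ub,\phi(s)^{-1}sb\rangle$ is nonzero for only finitely many cosets $Cs$, by \eqref{coset}. This proves the first statement. Both $\tr_\phi(va)$ and $\tr_\phi(av)$ are the sum of $\langle ab,b'\rangle\langle vb',b\rangle$ over the $C$-orbits of pairs $(b,b')$. That sum is finite, as we see by replacing the matrix entries of $a$ and $v$ by their absolute values and applying the first statement.
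\end{proof}

The next result is a version, for one class and a virtual endomorphism, of the classical trace formula of Reidemeister and Wecken (see \cite{hus}, and \cite{dw1} for the Reidemeister trace of an $n$-valued map). Triangulate $Y/G$ and lift the triangulation to $Y$. Cellular approximation of the induced map $Y/S\to Y/G$ deforms any $\phi$-map, through $\phi$-maps, to a cellular one.

\begin{proposition}\label{hopf}
Let $h\colon Y\to Y$ be a cellular $\phi$-map, and let $h_q$ be the map that it induces on rational simplicial $q$-chains. Then
\[ \ind_\phi(h)=\sum_q(-1)^q\tr_\phi(h_q). \]
\end{proposition}

\begin{proof}
Fix $0<\delta<1/(1+\dim Y)$. Define $r\colon Y\to Y$ by replacing each barycentric coordinate $t_v$ by $\max(t_v-\delta,0)$ and normalizing. The map $r$ is equivariantly homotopic to the identity through maps that preserve all closed simplices. It sends a neighborhood of each closed simplex into that simplex. Thus $g=hr$ has the same index and chain map as $h$.

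Let $e$ be an open $q$-simplex. The map $g$ sends a neighborhood of $e$ into the $q$-skeleton, so $\Fix(g)\cap e$ is open in $\Fix(g)$. These sets partition $\Fix(g)$, so they are also closed, and hence compact. A neighborhood of $\Fix(g)\cap e$ is mapped into $e$, so by commutativity its index may be calculated within $e$.

We claim that this index is $(-1)^q\langle h_qe,e\rangle$. For $q=0$ the claim is clear. For $q>0$, collapsing the complement of $e$ in the $q$-skeleton turns $g|\bar e$ into a self-map of the sphere $\bar e/\partial e$ of degree $\langle h_qe,e\rangle$. It is constant near the base point, which thus has index $1$, and its other fixed points form $\Fix(g)\cap e$. Its Lefschetz number is $1+(-1)^q\langle h_qe,e\rangle$, which proves the claim. Now sum over the $C$-orbits of simplices.
\end{proof}

\begin{remark}\label{restrict}
If $G_0$ has finite index in $G$, then $\phi$ restricts to a virtual endomorphism $\phi_0\colon G_0\cap\phi^{-1}(G_0)\to G_0$, with $C(\phi_0)=C\cap G_0$. Passing from $\phi$ to $\phi_0$ multiplies every trace, and therefore every index, by $[C:C\cap G_0]$.
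\end{remark}

\section{Traces over Polycyclic Groups}\label{tracesection}

In this section $G$ is a \emph{poly-$\Z$ group}, that is, it has a finite subnormal series with infinite cyclic quotients. Such a group is torsion-free and its subgroups are poly-$\Z$. Every virtually polycyclic group has a poly-$\Z$ subgroup of finite index. The ring $\Q G$ is Noetherian, and each finitely generated $\Q G$-module has a \emph{finite free resolution}, meaning one of finite length by finitely generated free modules \cite[Chapters 1, 7 and 12]{mr}. The first two lemmas adapt arguments that are familiar for the Hattori--Stallings trace \cite{stall,bass,kb}.

Fix a virtual endomorphism $\phi\colon S\to G$. Let $M$ be a finitely generated $\Q G$-module, $u\colon M\to M$ a $\phi$-map and $P_*\to M$ a finite free resolution. A $\phi$-map is just a $\Q S$-linear map when $S$ acts on the target through $\phi$, and $P_*$ is free over $\Q S$. By the comparison theorem, $u$ therefore lifts to a chain map $u_*$ consisting of $\phi$-maps, and the lift is unique up to a chain homotopy consisting of $\phi$-maps. We set
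\[ \Lambda_\phi(M,u)=\sum_q(-1)^q\tr_\phi(u_q),\qquad \epsilon(\phi)=\Lambda_\phi(\Q,1), \]
where $\Q$ is the trivial module.

\begin{lemma}\label{additive}
The number $\Lambda_\phi(M,u)$ is well defined. If $M'$ is a submodule preserved by $u$, then
\[ \Lambda_\phi(M,u)=\Lambda_\phi(M',u)+\Lambda_\phi(M/M',u). \]
For a chain map $u$, consisting of $\phi$-maps, of a bounded complex $M_*$ of finitely generated modules, we have
\[ \sum_q(-1)^q\Lambda_\phi(M_q,u)=\sum_q(-1)^q\Lambda_\phi(H_q(M_*),u). \]
\end{lemma}

\begin{proof}
By Lemma \ref{cyclic}, chain homotopic lifts have the same alternating trace. Suppose $u'_*$ is a lift to a second resolution $P'_*$, and let $a\colon P_*\to P'_*$ and $b\colon P'_*\to P_*$ be $\Q G$-linear lifts of the identity. Then $u_*\simeq bu'_*a$ and $abu'_*\simeq u'_*$, so Lemma \ref{cyclic} shows that the resolution does not matter.

The horseshoe lemma gives a resolution $P_*$ of $M$ containing a resolution $P'_*$ of $M'$, such that $P_*/P'_*$ is a finite free resolution of $M/M'$. Since this quotient is free, a lift of $u|M'$ to $P'_*$ extends, degree by degree, to a lift of $u$ to $P_*$. The extension is block triangular, which proves additivity. The last formula follows by applying additivity to the cycles and the boundaries.
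\end{proof}

\begin{lemma}\label{finitedim}
If $M$ is finite-dimensional over $\Q$, then $\Lambda_\phi(M,u)=\epsilon(\phi)\tr(u)$, where $\tr$ is the ordinary trace.
\end{lemma}

\begin{proof}
Let $w_*$ be a lift of the identity of $\Q$ to a finite free resolution $P_*$. With the diagonal action, $P_*\otimes_\Q M$ is a finite free resolution of $M$, and $w_*\otimes u$ is a lift of $u$. If $v_1,\dots,v_d$ is a basis of $M$, then the $e_j\otimes v_i$ form a free basis of $P_q\otimes M$, and the associated basis over $\Q$ consists of the $ge_j\otimes gv_i$. For a fixed $b=ge_j$, the vectors $gv_i$ form a basis of $M$, so the corresponding $d$ diagonal entries add up to $\langle w_qb,b\rangle\tr(u)$. Hence $\tr_\phi(w_q\otimes u)=\tr_\phi(w_q)\tr(u)$.
\end{proof}

A finitely generated virtually nilpotent group has a rational Lie algebra, namely the Malcev Lie algebra of any torsion-free nilpotent subgroup of finite index. A virtual endomorphism $\phi$ induces an endomorphism $d\phi$ of this Lie algebra. We use the convention $\sgn 0=0$.

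\begin{proposition}\label{epsilon}
If $C(\phi)$ is trivial then $\epsilon(\phi)=\pm1$, and otherwise $\epsilon(\phi)=0$. If $G$ is nilpotent, then $\epsilon(\phi)=\sgn\det(1-d\phi)$.
\end{proposition}

\begin{proof}
First let $G=\Z^r$. Then $\phi$ extends to a linear map $\Phi$ of $\R^r$ with rational matrix. The simplicial chains of $\R^r$ resolve $\Q$, so $\epsilon(\phi)=\ind_\phi(\Phi)$ by Proposition \ref{hopf}. If $\det(1-\Phi)\ne0$, then $C(\phi)$ is trivial and the index is the sign of this determinant. Otherwise $C(\phi)$ is nontrivial. In that case, for $v$ outside the image of $1-\Phi$, the $\phi$-maps $\Phi+tv$ deform $\Phi$ to a map without fixed points, so the index is zero.

In general we use induction on the Hirsch length of $G$. Since $G$ is torsion-free, Remark \ref{restrict} allows us to replace it by a subgroup of finite index. The first Betti numbers of these subgroups are bounded by the Hirsch length, so we may assume that $G$ has the largest one. The surjection $H_1(S)\to H_1(G)$ induced by inclusion is then an isomorphism. Let $A$ be the kernel of $G\to H_1(G)$. Then $S\cap A$ is the kernel of $S\to H_1(S)$, so $\phi(S\cap A)\subseteq A$. Hence $\phi$ induces virtual endomorphisms $\phi_A$ of $A$ and $\bar\phi$ of $\bar G=G/A\cong\Z^r$. We may assume that $G$ is nontrivial, so $r\ge1$ and the proposition holds for $\phi_A$ and $\bar\phi$. Let $C'\subseteq C(\bar\phi)$ be the image of $C(\phi)$.

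Let $P$ be a finitely generated free $\Q\bar G$-module, with basis $B$ over $\Q$ as before, and let $u\colon P\to P$ be a $\bar\phi$-map. Regarding $P$ as a $\Q G$-module, we claim that
\begin{equation}\label{product}
\Lambda_\phi(P,u)=\sum_{b\in C'\backslash B}\epsilon(\phi_A)\langle ub,b\rangle ,
\end{equation}
and that this sum has only finitely many nonzero terms.

To see this, let $E_*$ be a finite free resolution of $\Q$ over $\Q A$. A sum $F_*$ of copies of $\Q G\otimes_{\Q A}E_*$ resolves $P$. It splits as $\bigoplus_{b\in B}F^b_*$, where $F^b_*$ is a finite free $\Q A$-resolution of $\Q b$ and $gF^b_*=F^{gb}_*$. Lift $u$ to $F_*$. The diagonal block $F^b_*\to F^b_*$ of the lift is a chain map of $\phi_A$-maps that covers multiplication by $\langle ub,b\rangle$. Its alternating $\phi_A$-trace is therefore $\epsilon(\phi_A)\langle ub,b\rangle$. The stabilizer of $b$ in $C(\phi)$ is $C(\phi)\cap A=C(\phi_A)$. Grouping the terms of the finite sum that defines $\Lambda_\phi(P,u)$ according to the orbit of $b$ now proves the claim.

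Choose a finite free $\Q\bar G$-resolution $P_*$ of $\Q$ with $P_0=\Q\bar G$, and a lift $u_*$ of the identity by $\bar\phi$-maps with $u_0(1)=1$. By Lemma \ref{additive},
\[ \epsilon(\phi)=\sum_q(-1)^q\Lambda_\phi(P_q,u_q). \]
If $C(\phi_A)$ is nontrivial, then so is $C(\phi)$, and $\epsilon(\phi)=0$ by \eqref{product}.

Suppose instead that $C(\phi_A)$ is trivial, so that $C(\phi)\cong C'$ and $\epsilon(\phi_A)=\pm1$. Since $\langle u_0c,c\rangle=1$ for every $c\in C(\bar\phi)$, the finiteness of the sum \eqref{product} for $P_0$ shows that $C'$ has finite index in $C(\bar\phi)$. Thus $C(\phi)$ is trivial exactly when $C(\bar\phi)$ is, and \eqref{product} gives
\[ \epsilon(\phi)=[C(\bar\phi):C']\,\epsilon(\phi_A)\,\epsilon(\bar\phi). \]
The first statement now follows from the abelian case. Moreover $\epsilon(\phi)=\epsilon(\phi_A)\epsilon(\bar\phi)$ in all cases. For nilpotent $G$ we have $\det(1-d\phi)=\det(1-d\phi_A)\det(1-d\bar\phi)$, which gives the second statement.
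\end{proof}

\section{Computation of the Nielsen number}\label{nielsensection}

Let $f\colon X\to D_n(X)$ be a map, and write
\[ K=\ker\psi_f,\qquad G_f=\pi_1(X)/K\cong\psi_f(\pi_1(X)). \]
Every lift-factor $h$ satisfies $h\gamma=h$ for $\gamma\in K$. Thus $K\subseteq\ker\phi_h$, and $\phi_h$ induces a virtual endomorphism $\phi'_h\colon S_h/K\to G_f$. When $h_*$ has finite rank on $H_*(\tilde X)$, we let $L(h)$ be the alternating sum of its traces.

\begin{theorem}\label{main}
Let $f\colon X\to D_n(X)$ be a map such that $G_f$ is virtually polycyclic, and let $h$ be a lift-factor such that $h_*\colon H_*(\tilde X)\to H_*(\tilde X)$ has finite rank.
\begin{enumerate}[label=(\alph*)]
\item If $C(h)$ is infinite, then $\ind(f,p\Fix(h))=0$.
\item If $C(h)$ is finite, then $\ind(f,p\Fix(h))=\pm L(h)/|C(h)|$, with a sign that depends only on $\phi'_h$.
\item If $G_f$ is virtually nilpotent, then $C(h)$ is finite if and only if $\det(1-d\phi'_h)\ne0$, and the sign in (b) is the sign of this determinant.
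\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y=\tilde X/K$, with projection $\rho\colon\tilde X\to Y$. Then $h=\hat h\rho$ for a map $\hat h\colon Y\to\tilde X$, and $h'=\rho\hat h\colon Y\to Y$ is a $\phi'_h$-map. The projection $\rho$ maps $\Fix(h)$ homeomorphically onto $\Fix(h')$, with inverse $\hat h$.

The homomorphism $C(h)\to C(\phi'_h)$ is an isomorphism. It is injective because $\phi_h$ is trivial on $K$. It is surjective because, if $\phi_h(\gamma)\in\gamma K$, then $\phi_h(\gamma)$ lies in $S_h$ and is fixed by $\phi_h$. Consequently the covering $\tilde X/C(h)\to Y/C(\phi'_h)$ maps the compact set $\Fix(h)/C(h)$ bijectively onto $\Fix(h')/C(\phi'_h)$. It commutes with the induced maps, so Lemma \ref{classindex} gives
\[ \ind(f,p\Fix(h))=\ind_{\phi'_h}(h'). \]

Choose a poly-$\Z$ subgroup $G_0$ of finite index in $S_h/K$, nilpotent in case (c). Let $\phi$ be the restriction of $\phi'_h$ to a virtual endomorphism of $G_0$. By Remark \ref{restrict}, Proposition \ref{hopf} and Lemma \ref{additive},
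\begin{equation}\label{homology}
[C(\phi'_h):C(\phi)]\,\ind(f,p\Fix(h))=\sum_q(-1)^q\Lambda_\phi(H_q(Y),h'_*).
\end{equation}
Consider the subspaces
\[ M_1=\rho_*H_q(\tilde X),\qquad M_2=M_1\cap\ker\hat h_* \]
of $H_q(Y)$. The first is a $\Q G_0$-submodule, and so is the second because $G_0\subseteq S_h/K$. The map $h'_*$ has image in $M_1$ and vanishes on $M_2$. It thus induces zero on both $H_q(Y)/M_1$ and $M_2$. Furthermore, $\rho_*$ induces an isomorphism
\[ H_q(\tilde X)/\ker h_*\cong M_1/M_2 \]
of finite-dimensional spaces, under which $h_*$ corresponds to $h'_*$. Lemmas \ref{additive} and \ref{finitedim} therefore give
\[ \Lambda_\phi(H_q(Y),h'_*)=\epsilon(\phi)\tr\big(h_*|H_q(\tilde X)\big), \]
so the right side of \eqref{homology} is $\epsilon(\phi)L(h)$.

The group $C(\phi)$ is torsion-free and has finite index in $C(\phi'_h)\cong C(h)$. Hence it is trivial exactly when $C(h)$ is finite, and its index is then $|C(h)|$. All three statements follow from Proposition \ref{epsilon}.
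\end{proof}

\begin{corollary}\label{count}
Suppose that $G_f$ is virtually polycyclic and that the lift-factors of $f$ have finite rank on $H_*(\tilde X)$. Then $N(f)$ is the number of conjugacy classes of lift-factors $h$ such that $C(h)$ is finite and $L(h)\ne0$. In particular, $N(f)=R(f)$ if and only if every lift-factor has these two properties.
\end{corollary}

The corollary applies to every $n$-valued map of $X$ when $\pi_1(X)$ is virtually polycyclic and $H_*(\tilde X)$ is finite-dimensional. This includes polyhedra with finite fundamental group and infra-solvmanifolds. It also includes closed manifolds of nonnegative Ricci curvature, for which $\pi_1(X)$ is virtually abelian and $\tilde X$ is the product of a compact manifold and a Euclidean space \cite{cg}.

\begin{remark}
Neither hypothesis of Theorem \ref{main} can be omitted. The identity of $X$ has the lift-factor $h=1$, with $C(h)=\pi_1(X)$, and its class has index $\chi(X)$. So (a) fails for the closed orientable surface of genus two, where $h_*$ has finite rank. It also fails for $S^1\vee S^2$, where $G_f=\Z$.
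\end{remark}

\section{The Jiang theorem}\label{jiangsection}

Let $\aug$ be the augmentation ideal of $\Q\pi_1(X)$, which is spanned by the elements $\gamma-1$. Number the $\sigma$-classes of $f$ from $1$ to $r$. Let $R_j(f)$ be the number of conjugacy classes in the $j$-th of them, and let $L_j(f)$ be the sum of the indices of the corresponding fixed point classes.

\begin{theorem}\label{nilpotent}
Let $f\colon X\to D_n(X)$ be a map such that $G_f$ is nilpotent. Suppose there is an integer $k$ such that $h_*$ vanishes on $\aug^kH_*(\tilde X)$ for every lift-factor $h$. Then the indices within each $\sigma$-class are all positive, all negative or all zero, and hence
\[ N(f)=\sum_{j\,:\,L_j(f)\ne0}R_j(f). \]
In particular, $N(f)=0$ or $N(f)=R(f)$ if $f$ is irreducible. If $G_f$ is abelian or torsion-free, then the indices within each $\sigma$-class are equal.
\end{theorem}

\begin{proof}
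Fix a lift-factor $h$ and put $H=H_q(\tilde X)$. In the notation of the previous proof, $M_1=\rho_*H$ is a submodule of $H_q(Y)$, so it is finitely generated over the Noetherian ring $\Q G_f$. Since $\pi_1(X)$ is finitely generated, $\Q\pi_1(X)/\aug^k$ is finite-dimensional, and therefore so is $M_1/\aug^kM_1$. The map $h_*$ factors through this quotient. Thus it has finite rank, and Theorem \ref{main} applies.

Every member of the $\sigma$-class of $h$ is conjugate to some $\alpha h$. We first prove that $L(\alpha h)=L(h)$. Given $\gamma\in\pi_1(X)$, choose $l\ge1$ with $\gamma^l\in S_h$. Modulo $\aug^k$, the binomial series for the $l$-th root expresses $\gamma-1$ as a rational polynomial in $\gamma^l-1$ without constant term. So $\aug=\mathfrak b+\aug^k$, where $\mathfrak b$ is the augmentation ideal of $\Q S_h$. It follows that
\[ h_*(\aug^jH)=h_*(\mathfrak b^jH)\subseteq\aug^jH, \]
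because $h$ is a $\phi_h$-map. Both $h_*$ and $\alpha_*h_*$ therefore preserve the filtration $H\supseteq\aug H\supseteq\dots\supseteq\aug^kH$ and vanish on its last term. They agree on the successive quotients, where $\alpha$ acts trivially, so their traces are equal.

Next, $\phi'_{\alpha h}$ is $\phi'_h$ followed by conjugation by $\alpha K$, so $d\phi'_{\alpha h}=\Ad(\alpha)\,d\phi'_h$. Both factors preserve the lower central series of the Lie algebra of $G_f$. Since $G_f$ is nilpotent, $\Ad(\alpha)$ is the identity on the successive quotients of this series. Hence $\det(1-d\phi'_{\alpha h})=\det(1-d\phi'_h)$.

By Theorem \ref{main}, if this determinant vanishes then all indices in the $\sigma$-class are zero. Otherwise
\[ \ind(f,p\Fix(\alpha h))=\sgn\det(1-d\phi'_h)\,\frac{L(h)}{|C(\alpha h)|}, \]
and the sign of this number is independent of $\alpha$. Finally, recall that $C(\alpha h)\cong C(\phi'_{\alpha h})$. This finite group is trivial if $G_f$ is torsion-free, and it is independent of $\alpha$ if $G_f$ is abelian.
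\end{proof}

\begin{remark}
Theorem \ref{nilpotent} contains \cite[Proposition 7.5]{bdds}. Under the Jiang condition, a lifted homotopy joins $\bar f$ to $\bar f\gamma=\psi_f(\gamma)\bar f$. These two liftings then determine the same homomorphism, which means that $\psi_f(\gamma)$ centralizes the image of $\psi_f$. So $G_f$ is abelian. Moreover $h\gamma$ is homotopic to $h$ for every lift-factor $h$, so we may take $k=1$.
\end{remark}

Recall that $X$ is \emph{nilpotent} if $\pi_1(X)$ is nilpotent and acts nilpotently on each higher homotopy group. It then acts nilpotently on the homology of $\tilde X$ \cite[Chapter II]{hmr}, and we obtain:

\begin{corollary}\label{nilspace}
The conclusions of Theorem \ref{nilpotent} hold for every $n$-valued map of a nilpotent finite polyhedron.
\end{corollary}

\begin{example}
Let $M$ be the Heisenberg nilmanifold, and let $d\colon M\to M$ be the $16$-sheeted covering induced by $\delta(x,y,z)=(2x,2y,4z)$. Let $W=S^3/Q_8$, where $Q_8$ is the quaternion group. Pinching off a sphere and mapping it to $W$ by the covering projection gives a map $g\colon W\to W$ of degree $9$, with a lifting $\tilde g$ that commutes with $Q_8$. Define a $16$-valued map of $M\times W$ by
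\[ f(x,w)=d^{-1}(x)\times\{g(w)\}. \]
Its lift-factors are the maps $h=\alpha\delta^{-1}\beta\times q\tilde g$, with $\alpha,\beta\in\pi_1(M)$ and $q\in Q_8$. Thus $f$ is irreducible, and Theorem \ref{nilpotent} applies with $k=1$.

The inverses of the first components are the liftings of $d$, which form $|\det(1-d\delta)|=3$ conjugacy classes. The group $Q_8$ has five conjugacy classes, so $R(f)=15$. We have $\det(1-d\phi'_h)=\frac12\cdot\frac12\cdot\frac34$ and $L(h)=-8$, and $C(h)$ is the centralizer of $q$ in $Q_8$. Hence six classes have index $-1$ and nine have index $-2$, and $N(f)=R(f)=15$. Since the indices differ, the Jiang condition does not hold.
\end{example}

\section{Surfaces}\label{surfacesection}

Let $X$ be a compact connected surface with $\chi(X)\le0$, orientable or not and possibly with boundary, and let $n\ge2$. We will construct maps whose fixed point classes are all inessential but cannot all be made empty at the same time. The obstruction is a winding number.

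Fix $b>0$. Call a map $P\colon\C\to\C$ \emph{admissible} if it has no fixed points and satisfies $P(z+2)=P(z)+2$ and $|\im P(z)|<b$ for all $z$. Then $P(z)-z$ lies in the upper half-plane when $\im z=-b$, and in the lower half-plane when $\im z=b$. Let $\lambda_P\colon\C\to\C$ be the continuous logarithm of $P(z)-z$ whose imaginary part lies in $(0,\pi)$ on the line $\im z=-b$. This normalization makes $\lambda_P$ periodic of period $2$. There is a unique integer $s(P)$ such that
\[ 2\pi s(P)-\pi<\im\lambda_P(z)<2\pi s(P)\qquad\text{when }\im z=b. \]
If $\re(P(z)-z)$ is positive on the whole segment from $-ib$ to $ib$, then $s(P)=0$. If it is negative on that segment, then $s(P)=1$.

\begin{lemma}\label{winding}
Let $P$ and $Q$ be admissible maps such that $P(z)\ne Q(z)$ for all $z$. If the loop $(P-Q)|[0,2]$ has nonzero winding number about $0$, then $s(P)=s(Q)$.
\end{lemma}

\begin{proof}
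The function $\mu=\lambda_P-\lambda_Q$ is defined on the cylinder $\C/2\Z$ and never vanishes. Suppose $s(P)\ne s(Q)$. Then $\im\mu\ne0$ on the circle $\im z=b$, so $\mu$ has winding number zero on that circle, and hence also on the circle $\im z=-b$. On the latter circle, $|\im\mu|<\pi$ and
\[ P(z)-Q(z)=(Q(z)-z)\cdot\mu(z)\cdot\frac{e^{\mu(z)}-1}{\mu(z)} . \]
The first factor stays in the upper half-plane, and the entire function $(e^w-1)/w$ has no zeros in the convex set $|\im w|<\pi$. So all three factors have winding number zero. Then $P-Q$ has winding number zero on every horizontal circle, contrary to hypothesis.
\end{proof}

The standard presentation of $\pi_1(X)$ provides a simple closed curve $a$ in the interior of $X$ and a homomorphism $\ell\colon\pi_1(X)\to\Z$ with $\ell(a)=1$. The covering space of the interior of $X$ that corresponds to $\langle a\rangle$ is an open annulus or M\"obius band, with a lift of $a$ as its core. We may therefore identify the interior of $\tilde X$ with $\C$ so that $a$ acts by
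\[ T(z)=z+1\qquad\text{or}\qquad T(z)=\bar z+1, \]
and so that $p$ embeds $\{|\im z|\le1\}/\langle T\rangle$ as a neighborhood $V$ of $a$. The map $V\to\R/\Z$ given by the real part extends to a map $X\to\R/\Z$ that induces $\ell$. Lifting it, we obtain $t\colon\tilde X\to\R$ such that $t(\gamma x)=t(x)+\ell(\gamma)$, and $t(z)=\re z$ when $|\im z|\le1$.

Fix $m\ge0$. For each integer $d$ with $|d|\le m$, define $t_d\in(0,1)$ by $(m+\frac12)\cos\pi t_d=d$. Choose $\kappa\in(0,\frac14)$ so that $4\kappa<|\sin2\pi t_d|$ whenever $d\ne0$. Set
\begin{gather*}
\xi(t)=\frac{m+1}2+\frac{2m+1}4\cos\pi t,\qquad
\eta(t)=\frac{\sin\pi t+\sin2\pi t}4+\kappa,\\
y(t)=t+\xi(t)+i\eta(t).
\end{gather*}
Writing $t$ for $t(x)$, define maps of $\tilde X$ into the strip $|\im z|<1$ by
\[ P_j(x)=T^jy(t),\qquad Q_k(x)=T^{k-1}y(t+1)\qquad(j,k\in\Z). \]

\begin{lemma}\label{linked}
The function $P_j-Q_k$ never vanishes. If $0<|j-k|\le m$, then its winding number along $[0,2]$ is $\pm1$.
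\end{lemma}

\begin{proof}
Put $d=k-j$. The real part of $P_j-Q_k$ is $(m+\frac12)\cos\pi t-d$. It has no zeros if $|d|>m$. Otherwise it vanishes exactly at $t\equiv\pm t_d$ modulo $2$, and it changes sign there. Up to a constant sign, the imaginary part is one of
\[ \eta(t)-\eta(t+1)=\tfrac12\sin\pi t,\qquad \eta(t)+\eta(t+1)=\tfrac12\sin2\pi t+2\kappa . \]
By the choice of $\kappa$, both functions are nonzero at $\pm t_d$, and for $d\ne0$ each has opposite signs at these two points.
\end{proof}

Choose real numbers $c_3,\dots,c_n$ that are distinct and nonzero modulo $1$. We also require them to differ modulo $1$ from the finitely many values that $\xi$ takes at the zeros of $\eta$. By Lemma \ref{linked}, the coordinates of
\[ \bar f=(P_0,\;Q_0,\;t+c_3,\;\dots,\;t+c_n) \]
have distinct projections in $V$. Since $y(t+2)=T^2y(t)$, we have $\bar f\gamma=\psi(\gamma)\bar f$, where
\begin{equation}\label{psi}
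\psi(\gamma)=\big(T^{\ell(\gamma)},\dots,T^{\ell(\gamma)};(1\,2)^{\ell(\gamma)}\big).
\end{equation}
Thus $\bar f$ is a lifting of an $n$-valued map $f_m\colon X\to D_n(X)$, and $\psi_{f_m}=\psi$ does not depend on $m$. Replacing $t$ by $t+s\ell(\gamma)$, for $0\le s\le1$, shows that $f_m$ satisfies the Jiang condition.

\begin{theorem}\label{nonwecken}
Let $X$ be a compact connected surface with $\chi(X)\le0$, and let $n\ge2$. Then $N(f_m)=0$ and $MF(f_m)=2m$ for every $m\ge0$.
\end{theorem}

\begin{proof}
By \eqref{psi}, a lift-factor obtained by applying $\alpha$ to a coordinate of $\bar f$ commutes with $\alpha T^2\alpha^{-1}$. So all the centralizers are infinite. Since $G_{f_m}$ is cyclic and $\tilde X$ is contractible, Theorem \ref{main}(a) gives $N(f_m)=0$.

We note two more consequences of \eqref{psi}. First, $Q_j=T^{-1}P_jT$. Second, the $P_j$ are pairwise nonconjugate. Indeed, if $P_j=\gamma P_k\gamma^{-1}$, then $\ell(\gamma)$ is even and $T^j=\gamma T^{k-\ell(\gamma)}$, and applying $\ell$ gives $j=k$.

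A fixed point of $f_m$ lies in $V$, so it is $p(z)$ for some $z$ with $|\im z|\le1$. Since $c_3,\dots,c_n$ are not integers, $z$ is fixed by some $P_j$ or $Q_j$. Hence $\Fix(f_m)=\bigcup_jp\Fix(P_j)$. A fixed point of $P_j$ is determined by its real part $t$, which satisfies $\xi(t)=-j$. The range of $\xi$ is $[\frac14,m+\frac34]$, and each of the $m$ integers in it is attained twice modulo $2$. So $f_m$ has at most $2m$ fixed points.

Now let $m\ge1$, and let $g$ be a map homotopic to $f_m$ with finitely many fixed points. We must show that it has at least $2m$ of them. We begin with two reductions.

First, we may assume that $g$ and the homotopy have all their values in the interior of $X$. Indeed, a collar of the boundary provides an embedding $\iota$ of $X$ in its interior that is the identity on $V$, and a map $r\simeq1_X$ with $r\iota=1_X$. Then $\Fix(\iota gr)=\iota\Fix(g)$, and $\iota gr\simeq f_mr\simeq f_m$ through maps with values in the interior.

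Second, we may assume that every nonempty fixed point class of $g$ has at least two points. A class with just one point is an isolated interior fixed point of index zero. Hopf's theorem removes it by an arbitrarily small deformation of one branch of $g$, supported in a small disc. This keeps the branches distinct and does not affect the other fixed points or their classes. It now suffices to prove that $g$ has at least $m$ nonempty classes.

Lift the homotopy, starting at $\bar f$. It carries $P_j$ and $Q_k$ to lift-factors $P'_j=T^jP'_0$ and $Q'_k=T^kQ'_0$ of $g$, and \eqref{psi} holds at every stage. Thus these maps commute with $T^2$, the map $Q'_j$ is conjugate to $P'_j$, and the $P'_j$ are pairwise nonconjugate. Distinct lift-factors never agree at a point, so the winding numbers of Lemma \ref{linked} are unchanged. The subgroup $\ell^{-1}(2\Z)$ acts cocompactly on $\tilde X$ and leaves $\im P'_0$ and $\im Q'_0$ invariant. Hence there is a single $b$ such that $|\im P'_j|<b$ and $|\im Q'_j|<b$ for all $j$.

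Suppose that, for some $j$, all the classes $p\Fix(P'_{j+km})$ with $k\in\Z$ are empty. Then all the maps in the sequence
\[ \dots,\;Q'_{j-m},\;P'_j,\;Q'_{j+m},\;P'_{j+2m},\;\dots \]
restrict to admissible maps of $\C$. By Lemmas \ref{winding} and \ref{linked}, consecutive terms have the same value of $s$. But $T$ increases real parts by $1$, so $s=0$ for the terms far to the right and $s=1$ for the terms far to the left. This contradiction shows that each residue class modulo $m$ contains some $j$ for which $p\Fix(P'_j)$ is nonempty. These $m$ classes are disjoint, so $g$ has at least $2m$ fixed points.
\end{proof}

On these surfaces $D_n(X)$ is aspherical, so the homomorphism from $\pi_1(X)$ to the braid group $\pi_1(D_n(X))$ determines the homotopy class of $f$, and hence $MF(f)$. Theorem \ref{nonwecken} shows that its quotient $\psi_f$ does not even give an upper bound for $MF(f)$.

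The positive results quoted in the introduction now combine with Theorem \ref{nonwecken} to give a complete classification.

\begin{corollary}\label{classification}
Let $X$ be a connected finite polyhedron without local cut points, and let $n\ge2$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $MF(f)=N(f)$ for every $n$-valued map $f$ of $X$.
\item $MF(f)$ is bounded on the set of $n$-valued maps of $X$ with $N(f)=0$.
\item $X$ is not a surface with $\chi(X)\le0$.
\end{enumerate}
When these conditions hold, the formulas of Corollary \ref{count} and Theorem \ref{nilpotent} give $MF(f)$ for the maps to which they apply.
\end{corollary}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Theorem \ref{nonwecken}. Assume (c). If $X$ is not a surface, then (a) is \cite[Theorem 1]{better}. Otherwise $X$ is the disc, the projective plane or the sphere. In these cases (a) is proved in \cite{gg1}, except for the sphere with $n=2$, for which it is proved in \cite{bces}.
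\end{proof}

\end{document}
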